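# The sharp lifespan for the critical semilinear wave equation in anti-de Sitter spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the anti-de Sitter model of Palmieri and Takamura when the coefficient of the nonlinearity is the critical exponential times a function $g(t)$. In every dimension we prove the lifespan bound $\int_0^{T}g^p\,dt\le C\varepsilon^{-p(q-1)}$, where $q$ is the homogeneity of the nonlinearity. This answers both questions left open in their paper and removes the assumption that the damping dominates the mass. For $n\le3$, and for a range of $p$ in every higher dimension, we prove the matching lower bound and need no sign condition on the data. In that range, small solutions are global if and only if $g\in L^p(0,\infty)$. A special case is the sharp lifespan of the flat wave equation at the Strauss exponent, in all dimensions and without radial symmetry.

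## 1. Introduction

Let $n\ge1$, $c,H>0$, $b,m^2\in\mathbb R$, $p>1$ and $\beta\ge0$. Put
$$q=(\beta+1)p,\qquad \nu=\frac{\sqrt{b^2-4m^2}}{2H}\in[0,\infty)\cup i(0,\infty),$$
$$\varrho_c=\tfrac12(b+nH)(q-1)+nH-(n-1)H(\beta+1)-\tfrac Hp .$$
We consider
$$v_{tt}-c^2e^{2Ht}\Delta v+bv_t+m^2v=e^{\varrho_ct}g(t)\,\|v(t)\|_{L^p}^{\beta p}\,|v|^p,\qquad (v,v_t)|_{t=0}=\varepsilon(v_0,v_1),\tag{1.1}$$
with real data supported in $\{|x|\le R\}\subset\mathbb R^n$. Throughout we assume:

* **(H1)** $\operatorname{Re}\nu<\frac n2-\frac1p$.
* **(H2)** $g$ is continuous and positive on $[0,\infty)$, and $g(s)\le Cg(t)$ whenever $|s-t|\le1$.

### Previous results

Palmieri and Takamura [9] assume (H1), $b,m^2\ge0$, $b^2\ge4m^2$, and that $g$ is a constant multiple of $(1+t)^\varsigma$. For classical solutions with nonnegative nontrivial data, they prove the lifespan bound
$$T\le C\begin{cases}\varepsilon^{-p(q-1)/(1+\varsigma p)},&-1/p<\varsigma\le0,\\ \varepsilon^{-p(q-1)},&0<\varsigma<1/p,\\ \varepsilon^{-(q-1)/\varsigma},&\varsigma\ge1/p.\end{cases}\tag{1.2}$$
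They leave two problems open. They expect that (1.2) is not sharp for $\varsigma>0$, and they cannot prove blow-up for $\varsigma=-1/p$. Exponentially growing $g$ is treated in [8]. Neither paper gives lower bounds.

I know of no later improvement of (1.2). Nascimento and Reissig [7] recently found the mass threshold for the nonlinearity $|v|^p$ with constant coefficient. That threshold lies outside (H1).

For the flat equation $\Box w=|w|^p$ at the Strauss exponent, the bound $\log T\le C\varepsilon^{-p(p-1)}$ is known under sign conditions on the data. For $n\geq4$ it is due to Takamura and Wakasa [10]; see also [16]. The matching lower bound is known for $n\le8$ or for radial data, by Lindblad and Sogge [6] and earlier work of Zhou and Li–Zhou for $n\le4$. The nonradial case $n\ge9$ is listed as open in [12], and the recent account in [13] has the same restriction.

### New results

A *weak solution* on $[0,T)$ is a function $v\in L^q_{\rm loc}([0,T);L^p)$, supported in $\{|x|\le R+\frac cH(e^{Ht}-1)\}$, that satisfies (1.1) when tested against $C_c^\infty([0,T)\times\mathbb R^n)$. Classical solutions are weak solutions. Let $T(\varepsilon)$ be the supremum of the $T$ for which a weak solution exists, and set
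$$I(T)=\int_0^Tg(t)^p\,dt .$$

**Theorem 1.** Let $v_0,v_1\in L^1$ be not both zero, with $v_0\ge0$ and $v_1+\frac b2v_0\ge0$. Then
$$I(T(\varepsilon))\le C\varepsilon^{-p(q-1)}\qquad(0<\varepsilon\le1).$$
In particular, there is no global weak solution if $g\notin L^p(0,\infty)$.

For the converse we assume

* **(H3)** $n\le3$, or $n\ge4$ and $p(p-1)<\dfrac{4(n+1)}{(n-1)^2}$.

If $n\le3$, put $r=\infty$. If $n\ge4$, then (H3) implies $p<\frac{n+3}{n-1}$, so we can fix $r$ with
$$\max\Big\{p+1,\ \frac{n-1}2\,p(p-1)\Big\}<r<\frac{2(n+1)}{n-1}.\tag{1.3}$$
Let $T_r(\varepsilon)\le T(\varepsilon)$ be the lifespan among weak solutions in $L^\infty_{\rm loc}([0,T);L^r)$. This class also contains the classical solutions.

**Theorem 2.** Assume (H3). Let $(v_0,v_1)\in C_c^2\times C_c^1$ be any nonzero pair, and let $\varepsilon$ be small.

1. If $g\in L^p(0,\infty)$, there is a global solution in $L^\infty_{\rm loc}([0,\infty);L^r)$.
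2. If $g\notin L^p(0,\infty)$, then $C^{-1}\varepsilon^{-p(q-1)}\le I(T_r(\varepsilon))\le C\varepsilon^{-p(q-1)}$.

Solutions in this class are unique if $\beta=0$ or $\beta p\ge1$.

Computing $I(T)$ gives the following.

**Corollary 3.** Let $g$ be a constant multiple of $(1+t)^\varsigma$. Under the hypotheses of Theorem 1,
$$T(\varepsilon)\le\begin{cases}C\varepsilon^{-p(q-1)/(1+\varsigma p)},&\varsigma>-1/p,\\ \exp\big(C\varepsilon^{-p(q-1)}\big),&\varsigma=-1/p.\end{cases}$$
Under the hypotheses of Theorem 2, $T_r(\varepsilon)$ has upper and lower bounds of exactly this form, and $T_r(\varepsilon)=\infty$ for $\varsigma<-1/p$.

Thus, in the whole parameter range of [9], we strictly improve (1.2) for every $\varsigma>0$ and prove blow-up at $\varsigma=-1/p$. The dominant mass case $b^2<4m^2$ is included. Under (H3), the choice $g=e^{(\varrho-\varrho_c)t}(1+t)^\varsigma$ also shows that $\varrho_c$ is the true threshold and that [8, Theorem 1.9] is sharp.

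**Corollary 4.** Let $n\ge2$, and let $p$ be the Strauss exponent, the positive root of $(n-1)p(p-1)=2(p+1)$. Let $(w_0,w_1)\in C_c^2\times C_c^1$ be nonzero. For small $\varepsilon$, the unique $L^\infty_{\rm loc}L^r$ solution of $\Box w=|w|^p$ with data $\varepsilon(w_0,w_1)$ has lifespan $T$ satisfying
$$C^{-1}\varepsilon^{-p(p-1)}\le\log T\le C\varepsilon^{-p(p-1)}.$$

When (H3) fails, only the upper bound is proved here. The solutions we construct are not claimed to be $C^2$.

**Sources of ideas.** The test functions build on Yordanov–Zhang [15], Wakasa–Yordanov [11] and Ikeda–Sobajima–Wakasa [5]. The existence proof uses the kernel of Yagdjian–Galstian [14], a ghost weight in the style of Alinhac [1], and a decomposition by distance to the light cone as in Georgiev–Lindblad–Sogge [3]. A $p$-th power integral criterion for a different problem appears in Wang–Zhang [13]. Hamza [4] removed the analogue of $b^2\ge4m^2$ for a scale-invariant equation with derivative nonlinearity.

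## 2. Normalisation

Put $\mu=\frac{n-1}2$ and $\alpha=\frac n2-\frac1p$. Fix $0<\delta<\min\{\alpha-\operatorname{Re}\nu,\,1/p\}$. Implicit constants do not depend on $\varepsilon$, $T$ or the solution.

Set $u(t,x)=e^{(b/H+n)t/2}\,v(t/H,cx/H)$. Rename $H^{-2}(c/H)^{n\beta}g(t/H)$ as $g(t)$, and $HR/c$ as $R$. This preserves (H2) and changes $I$ by a constant factor. Equation (1.1) becomes
$$Pu:=\big(\partial_t-\tfrac n2\big)^2u-\nu^2u-e^{2t}\Delta u=f:=e^{t/p'}g(t)\,Y(t)^{\beta p}|u|^p,\tag{2.1}$$
where
$$Y(t)^p=e^{-(n-1)t}\int|u(t,x)|^p\,dx .$$
Write $u(0)=\varepsilon u_0$ and $(\partial_t-\frac n2)u(0)=\varepsilon u_1$. The sign condition of Theorem 1 becomes $u_0,u_1\ge0$. Solutions are supported in
$$\Omega=\{t\ge0,\ y\ge1\},\qquad y=e^t+R-|x|.$$
With $P^*=(\partial_t+\frac n2)^2-\nu^2-e^{2t}\Delta$, the weak formulation is
$$\iint f\phi+\varepsilon\int\big[u_1\phi-u_0(\partial_t+\tfrac n2)\phi\big]_{t=0}\,dx=\iint u\,P^*\phi.\tag{2.2}$$
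By the support condition, $\phi$ need not have compact support in $x$.

## 3. The upper bound

Let $u$ be a weak solution on $[0,T)$. The positive measure $d\mathfrak m=e^{-(n-1/p)t}f\,dx\,dt$ has time marginal $F(t)\,dt$, where
$$F=g\,Y^q .$$
We show that $Y$ controls the $\ell^p$ norm of the masses of $F$ on earlier unit intervals.

### 3.1 Test functions

The modified Bessel function $K=K_\nu$ is real on $(0,\infty)$ and solves $(z\partial_z)^2K=(z^2+\nu^2)K$. We use three standard facts [2, Chapter 10]:

* $|K(z)|+|zK'(z)|\lesssim z^{-\operatorname{Re}\nu}(1+|\log z|)$ for $0<z\le1$.
* $K(z)\sim-K'(z)\sim\sqrt{\pi/(2z)}\,e^{-z}$ as $z\to\infty$ in $|\arg z|\le\pi/2$.
* For real $\sigma>\operatorname{Re}\nu$,
$$\int_0^\infty z^\sigma K(z)\frac{dz}z=2^{\sigma-2}\,\Gamma\Big(\frac{\sigma+\nu}2\Big)\Gamma\Big(\frac{\sigma-\nu}2\Big)>0.\tag{3.1}$$

For imaginary $\nu$, positivity in (3.1) holds because the two Gamma factors are complex conjugates.

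Let $\varphi(x)$ be the average of $e^{x\cdot\omega}$ over $\omega\in S^{n-1}$. It is a power series in $|x|^2$ with positive coefficients. It satisfies $\Delta\varphi=\varphi$ and $\varphi(x)\lesssim(1+|x|)^{-\mu}e^{|x|}$. For $\lambda>0$ define
$$\Psi_\lambda(t,x)=e^{-\lambda R}z^\alpha K(z)\,\varphi(\lambda x),\qquad z=\lambda e^t .$$
Since $\alpha-(n-1/p)=-n/2$, we have $P^*\big(e^{-(n-1/p)t}\Psi_\lambda\big)=0$.

On $\Omega$ we have $1+z\le(1+\lambda|x|)(1+\lambda y)$. Hence $e^{-\lambda R-z}\varphi(\lambda x)\lesssim(1+z)^{-\mu}e^{-\lambda y/2}$, and so on $\Omega$
$$|\Psi_\lambda|+|\partial_t\Psi_\lambda|\lesssim z^\delta\quad(z\le1),\qquad z|\Psi_\lambda|+|\partial_t\Psi_\lambda|\lesssim z^{1/p'}e^{-\lambda y/2}\quad(z\ge1).\tag{3.2}$$
In particular $|\Psi_\lambda|\lesssim e^{-\delta|\log z|}$.

For imaginary $\nu$ the function $\Psi_\lambda$ changes sign, but wide averages in $\lambda$ are positive.

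**Lemma 5.** There are $t_0,\gamma,c_0,C>0$ such that, for $(t,x)\in\Omega$ and $l\in\mathbb R$,
$$\int_0^\infty\Psi_\lambda(t,x)\,e^{-\gamma|l+\log\lambda|}\frac{d\lambda}\lambda\ge e^{-\gamma|l-t|}\big(c_0-C\mathbf 1_{t\le t_0}\big).$$

*Proof.* We have $\int\Psi_\lambda\,d\lambda/\lambda=\mathcal J(Re^{-t},xe^{-t})$, where
$$\mathcal J(\sigma,\xi)=\int_0^\infty z^\alpha K(z)e^{-\sigma z}\varphi(z\xi)\frac{dz}z .$$
On the compact set $\{0\le\sigma\le R,\ |\xi|\le1+\sigma\}$ the integrand is $O(e^{-\delta|\log z|})$, so $\mathcal J$ is continuous there. Expanding $\varphi$ and using (3.1) gives $\mathcal J(0,\xi)\ge\mathcal J(0,0)>0$ for $|\xi|\le1$. Hence $\int\Psi_\lambda\,d\lambda/\lambda$ is bounded on $\Omega$, and it is at least $2c_0>0$ for $t\ge t_0$ if $t_0$ is large.

Since $l+\log\lambda=(l-t)+\log z$,
$$\big|e^{-\gamma|l+\log\lambda|}-e^{-\gamma|l-t|}\big|\le e^{-\gamma|l-t|}\big(e^{\gamma|\log z|}-1\big).$$
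Finally, $\int|\Psi_\lambda|(e^{\gamma|\log z|}-1)\,d\lambda/\lambda\le c_0$ uniformly on $\Omega$ if $\gamma$ is small. ∎

### 3.2 The $\ell^p$ inequality

Fix $0\le t<t+h<T$ with $h\le1$, and put
$$A=h^{-2}\int_t^{t+h}Y(s)\,ds .$$
Choose a smooth $\chi(s)\in[0,1]$ that equals $1$ near $[0,t]$, vanishes for $s\ge t+h$, and satisfies $|\chi'|+|\chi''|\lesssim h^{-2}$. Define
$$N(\lambda)=\int\chi\Psi_\lambda\,d\mathfrak m,\qquad \Lambda(\lambda)=e^{-\lambda R}\lambda^\alpha\int\big[K(\lambda)u_1-\lambda K'(\lambda)u_0\big]\varphi(\lambda x)\,dx .$$
For functions of $\lambda$, let $\|\cdot\|_*$ be the sum of the supremum norm and the $L^p(d\lambda/\lambda)$ norm. By (3.2) at $t=0$ and $y\geq1$, we have $\|\Lambda\|_*<\infty$.

**Lemma 6.** Without any sign condition, and uniformly in $t$ and $h$,
$$\|N+\varepsilon\Lambda\|_*\lesssim A,\tag{3.3}$$
$$\Big(\sum_{j\ge0}\Big(\int_j^{j+1}\chi F\,ds\Big)^p\Big)^{1/p}\lesssim A+\varepsilon.\tag{3.4}$$

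*Proof.* Taking $\phi=\chi(s)e^{-(n-1/p)s}\Psi_\lambda$ in (2.2) gives
$$|N(\lambda)+\varepsilon\Lambda(\lambda)|\lesssim h^{-2}\int_t^{t+h}B_s(\lambda)\,ds,\qquad B_s(\lambda)=e^{-(n-1/p)s}\int|u|\big(|\Psi_\lambda|+|\partial_s\Psi_\lambda|\big)dx .$$
If $\lambda e^s\le1$, then (3.2) and Hölder's inequality on a ball of volume $O(e^{ns})$ give $B_s(\lambda)\lesssim(\lambda e^s)^\delta Y(s)$.

If $\lambda e^s\ge1$, then $B_s(\lambda)\lesssim e^{-(n-1)s}\lambda^{1/p'}\int|u|e^{-\lambda y/2}dx$. Also
$$\int_{y\ge1}(\lambda y)^{-1/2}e^{-\lambda y/2}\,dx\lesssim e^{(n-1)s}/\lambda .$$
Hölder's inequality therefore gives
$$B_s(\lambda)^p\lesssim e^{-(n-1)s}\int|u|^p(\lambda y)^{(p-1)/2}e^{-\lambda y/2}\,dx .$$
The factor $(\lambda y)^{(p-1)/2}e^{-\lambda y/2}$ is bounded, and its integral against $d\lambda/\lambda$ is a finite constant. Thus $\|B_s\|_*\lesssim Y(s)$, and (3.3) follows by Minkowski's inequality. In particular $\|N\|_*\lesssim A+\varepsilon$.

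Fix $\lambda_0$ such that $K>0>K'$ on $[\lambda_0,\infty)$. Then $\Psi_{\lambda_0}>0$ on $\Omega$, and $\Psi_{\lambda_0}\gtrsim1$ for $s\le t_0$. Hence
$$\int_0^{t_0}\chi F\,ds\lesssim N(\lambda_0)\lesssim A+\varepsilon .$$
Integrating Lemma 5 against $\chi\,d\mathfrak m$ now gives
$$\int e^{-\gamma|l-s|}\chi F\,ds\lesssim\int_0^\infty|N(\lambda)|\,e^{-\gamma|l+\log\lambda|}\frac{d\lambda}\lambda+e^{-\gamma|l|}(A+\varepsilon).$$
For $l\in[j,j+1]$ the left side is $\gtrsim\int_j^{j+1}\chi F$. Taking the $L^p(dl)$ norm and using Young's inequality proves (3.4). ∎

### 3.3 Proof of Theorem 1

The sign condition gives $\Lambda(\lambda_0)>0$. Since $N(\lambda_0)\ge0$, (3.3) yields
$$\varepsilon\lesssim A.\tag{3.5}$$
This is the only use of the sign condition. Define the continuous nondecreasing function
$$Z(t)=\varepsilon^p+\sum_{j\ge0}\Big(\int_{[j,j+1]\cap[0,t]}F\Big)^p .$$
By (3.4) and (3.5), $Z(t)\lesssim A^p$. By (H2) and Hölder's inequality, $\int_t^{t+h}F\gtrsim g(t)h^{1+q}A^q$.

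The interval $[t,t+h]$ is covered by two of the unit intervals, and $\sigma\mapsto\sigma^p$ is superadditive. So $Z(t+h)-Z(t)\gtrsim\big(\int_t^{t+h}F\big)^p$. With $\kappa=p(q+1)$ we obtain
$$Z(t+h)-Z(t)\gtrsim h^\kappa g(t)^pZ(t)^q\qquad(0<h\le1,\ t+h<T).\tag{3.6}$$

We may assume $T>1$. Fix $T_1\in[1,T)$ and write $I=I(T_1)$. By (H2), $g^p\lesssim I$ on $[0,T_1]$. Partition $[0,T_1]$ into the intervals $\mathcal I_j=\{2^j\le Z/\varepsilon^p<2^{j+1}\}$, $j\geq0$, and put
$$I_j=\int_{\mathcal I_j}g^p,\qquad D_j=(2^j\varepsilon^p)^{1-q}.$$

* If $|\mathcal I_j|\ge1$, cut $\mathcal I_j$ into intervals with lengths in $[\frac12,1]$ and sum (3.6). This gives $I_j\lesssim D_j$.
* If $0<h=|\mathcal I_j|<1$, then (3.6) at the left endpoint $t$ gives $h^\kappa g(t)^p\lesssim D_j$. Hence $I_j^\kappa\lesssim h^\kappa g(t)^{p\kappa}\lesssim D_jI^{\kappa-1}$.

Since $I_j\le I$, in both cases $I_j\lesssim D_j^{1/\kappa}I^{1-1/\kappa}$. Summing over $j$ gives $I\lesssim D_0^{1/\kappa}I^{1-1/\kappa}$, that is, $I\lesssim\varepsilon^{-p(q-1)}$. Let $T_1\uparrow T$. ∎

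### 3.4 Data of arbitrary sign

**Proposition 7.** Let $u_0,u_1\in L^1$ be not both zero. Consider a family of weak solutions such that, for every $t_1$,
$$\int_0^{\min(t_1,T)}F\,dt\le C(t_1)\,\varepsilon^q\qquad\text{whenever }\varepsilon\le\varepsilon(t_1).\tag{3.7}$$
Then these solutions satisfy $I(T)\lesssim\varepsilon^{-p(q-1)}$ for small $\varepsilon$.

*Proof.* It suffices to prove (3.5). Put
$$L(\lambda,\omega)=\int\big[K(\lambda)u_1-\lambda K'(\lambda)u_0\big]e^{\lambda\omega\cdot x}\,dx .$$
We claim that $L\not\equiv0$ on $(0,\infty)\times S^{n-1}$. Suppose otherwise, fix $\omega$, and consider the entire functions $U_i(\lambda)=\int u_ie^{\lambda\omega\cdot x}dx$. If $U_0\not\equiv0$, then using both $\omega$ and $-\omega$ gives
$$\frac{\lambda K'(\lambda)}{K(\lambda)}=\frac{U_1(\lambda)}{U_0(\lambda)}=\frac{U_1(-\lambda)}{U_0(-\lambda)} .$$
So $\lambda K'/K$ agrees on $\mathbb C\setminus(-\infty,0]$ with an even meromorphic function. This contradicts $\lambda K'/K\sim-\lambda$ as $\lambda\to\pm i\infty$. Hence $U_0\equiv0$, and then $U_1\equiv0$. As $\omega$ is arbitrary, the Fourier transforms of $u_0$ and $u_1$ vanish, a contradiction.

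Choose $\lambda_1$ with $L(\lambda_1,\cdot)\not\equiv0$. In $\Psi_{\lambda_1}$, replace $\varphi(\lambda_1x)$ by the spherical average of $e^{\lambda_1\omega\cdot x}\operatorname{sgn}L(\lambda_1,\omega)$. The adjoint equation and the bounds (3.2) still hold, and the data term is now a positive multiple of $\varepsilon$. The proof of (3.3), followed by (3.7) and (3.4), gives
$$\varepsilon\lesssim A+\int e^{-\delta s}\chi F\,ds\lesssim A+C(t_1)\varepsilon^q+e^{-\delta t_1}(A+\varepsilon).$$
Taking first $t_1$ large and then $\varepsilon$ small proves (3.5). ∎

## 4. An endpoint linear estimate

From now on assume (H3), and put $a=r/p$. Decrease $\delta$ so that
$$\mu\Big(\frac1a-\frac1r\Big)\le\frac1p-\delta.\tag{4.1}$$
This is possible by (1.3); for $n\le3$ the left side is $0$. For $n\ge4$, put $\theta=1-2/r$. Then (1.3) also gives
$$r'\le a\le r,\qquad \mu\theta<2/r<1.\tag{4.2}$$

In the variable $\tau=e^t$, equation (2.1) reads
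$$\mathcal Lu:=\Box u-\frac{n-1}\tau u_\tau+\frac{M^2}{\tau^2}u=G[u]:=\tau^{-1-1/p}g(\log\tau)\,Y^{\beta p}|u|^p .$$
Here $\Box=\partial_\tau^2-\Delta$, and $M^2=n^2/4-\nu^2>0$ by (H1). The operator $\mathcal L$ is homogeneous of degree $-2$ under dilations of $(\tau,x)$. Write the forward solution of $\mathcal Lw=G$ as
$$\mathcal DG(\tau)=\int_{s<\tau}E_{\tau,s}*G(s)\,ds .$$

Since $a>2n/(n+2)$, compactly supported $L^a$ functions belong to $H^{\sigma_0-1}$ for some $\sigma_0>0$. So, on compact time intervals and for sources with fixed compact support, the energy inequality shows that
$$\mathcal D:L^\infty L^a\to CH^{\sigma_0}\cap C^1H^{\sigma_0-1}\quad\text{is bounded.}\tag{4.3}$$

### 4.1 The kernel

Let $\chi_+^\sigma(\zeta)=\zeta_+^\sigma/\Gamma(\sigma+1)$ be the usual family of homogeneous distributions, so that $\chi_+^\sigma*\chi_+^{\sigma'}=\chi_+^{\sigma+\sigma'+1}$. Put
$$\Phi_0(\zeta)=\mathbf 1_{\zeta>0}\;{}_2F_1\big(\tfrac12-\nu,\tfrac12+\nu;1;-\zeta\big),\qquad\Phi=\chi_+^{-\mu-1}*\Phi_0 .$$
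Then
$$E_{\tau,s}(x)=\tfrac12(4\pi s^2)^{-\mu}\,\Phi(\zeta),\qquad\zeta=\frac{(\tau-s)^2-|x|^2}{4\tau s}.\tag{4.4}$$

To verify this, note that $\tau^{-\mu}\mathcal L\tau^\mu=\Box+(\frac14-\nu^2)\tau^{-2}$. In one space dimension the kernel of the latter operator is $\frac12\Phi_0(\zeta)$, as in [14, 9]. Indeed, in that case
$$\tau^2(\zeta_\tau^2-\zeta_x^2)=\zeta(1+\zeta),\qquad \tau^2\Box\zeta=1+2\zeta .$$
So the equation reduces to the hypergeometric equation, and $\Phi_0(0+)=1$ is the required value on the characteristics.

The Fourier multiplier of this propagator is the same function of $|\xi|$ in every dimension. Hence $E_{\tau,s}$ is the radial distribution whose integral over $x_2,\dots,x_n$ equals $\frac12(\tau/s)^\mu\Phi_0$. That integration acts on functions of $\zeta$ as convolution with $(4\pi\tau s)^\mu\chi_+^{\mu-1}$. This proves (4.4).

For $\zeta<1$, termwise convolution gives $\Phi=\sum_{k\ge0}e_k\chi_+^{k-\mu}$, with $e_k=(-1)^k(\frac12-\nu)_k(\frac12+\nu)_k/k!$. By analyticity, for all $\zeta>0$,
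$$\Phi(\zeta)=\zeta^{-\mu}\,\mathbf F\big(\tfrac12-\nu,\tfrac12+\nu;1-\mu;-\zeta\big),$$
where $\mathbf F$ is the regularised hypergeometric function. The exponents of its equation at infinity are $\frac12\pm\nu$ [2, §15.10]. So $\Phi=O(\zeta^{-n/2+\operatorname{Re}\nu}\log\zeta)$ as $\zeta\to\infty$. By (H1),
$$|\Phi(\zeta)|\lesssim\zeta^{-1/p-\delta}\quad(\zeta\ge1),\qquad\quad \Phi-\sum_{0\le k<\mu}e_k\chi_+^{k-\mu}\in L^\infty(\mathbb R).\tag{4.5}$$

Fix $\psi\in C_c^\infty(\{|x|<1\})$ with integral $1$, and let $\psi_\ell=\ell^{-n}\psi(\cdot/\ell)$.

**Lemma 8.** For $1\le s\le2$, $\tau>s$ and $0<\ell\le8$,
$$\|E_{\tau,s}*\psi_\ell\|_\infty\lesssim\Big(\frac\tau{\ell(\ell+\tau-s)}\Big)^\mu .$$

*Proof.* The quotient on the right is $\gtrsim1$. By (4.4) and (4.5), it suffices to prove, for $0<\sigma\le\mu$ and $D>0$,
$$\big|\big(\chi_+^{-\sigma}(D^2-|\cdot|^2)*\psi_\ell\big)(x)\big|\lesssim(\ell(\ell+D))^{-\sigma}.$$
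By scaling take $D=1$. If $\ell\ge1/8$, the left side is $O(\ell^{-n})$, because the distribution has compact support. If $\ell<1/8$ and $\big||x|-1\big|\ge1/2$, it is $O(1)$.

In the remaining case, polar coordinates express it as $|\langle\chi_+^{-\sigma},\phi\rangle|$. Here $\phi$ is supported in an interval of length $O(\ell)$ and satisfies $|\phi^{(k)}|\lesssim\ell^{-1-k}$. Since $\chi_+^{-\sigma}$ is homogeneous of degree $-\sigma$ and bounded away from the origin, this is $O(\ell^{-\sigma})$. ∎

### 4.2 An energy estimate for sources near the cone

Write $y_0=\tau-|x|$, and let
$$\Sigma_\eta=\{(s,x):1\le s\le2,\ 0\le s-|x|\le\eta\}.$$

**Lemma 9.** Let $\tau\ge1$ and $h\in\{1,\frac12,\frac14,\dots\}$. If $G\in L^2$ is supported in $\Sigma_\eta\cap\{s\ge(1-h)\tau\}$, then
$$\int y_0\,|\nabla\mathcal DG(\tau)|^2\,dx\lesssim\tau^{n-1}h\eta\,\|G\|_{L^2(ds\,dx)}^2 .$$

*Proof.* By density take $G$ smooth. Then $w=\mathcal DG$ is smooth and supported in $\{|x|\le s\}$. Put
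$$S=s\partial_s+x\cdot\nabla,\qquad \Xi=s^2-|x|^2,\qquad Q=\tfrac12\big(w_s^2-|\nabla w|^2-M^2s^{-2}w^2\big),$$
$$J=(J^0,J')=s^{1-n}\big(w_s\,Sw-sQ,\ -\nabla w\,Sw-xQ\big).$$
Direct computation gives $\operatorname{div}_{s,x}J=s^{1-n}G\,Sw$. For $|x|\le s$ it also gives
$$2s^nJ^0=(Sw)^2+s^2|\nabla w|^2-(x\cdot\nabla w)^2+M^2w^2\ \ge\ \Xi|\nabla w|^2+M^2w^2,$$
$$J\cdot\nabla_{s,x}\Xi=2s^{1-n}\big((Sw)^2-\Xi Q\big)\ \ge\ s^{1-n}(Sw)^2 .$$
The last step uses the reverse Cauchy–Schwarz inequality $\Xi(w_s^2-|\nabla w|^2)\le(Sw)^2$.

Let $\varpi=e^{-\min(\Xi/\eta,\,4)}$. Integrating $\operatorname{div}(\varpi J)$ up to any time $s_1$ yields
$$\int\varpi J^0(s_1)\,dx+\frac1\eta\iint_{\Xi<4\eta}\varpi s^{1-n}(Sw)^2\le\iint\varpi s^{1-n}G\,Sw .$$
Since $\Xi\le4\eta$ on $\Sigma_\eta$, we can absorb the factor $Sw$ into the left side. Thus
$$\int J^0(s_1)\,dx\lesssim\eta\|G\|_2^2\qquad\text{for all }s_1.\tag{4.6}$$
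As $\Xi\ge\tau y_0$ at time $\tau$, this proves the case $h=1$.

If $h\le\frac12$ and $G\neq0$, then $\tau\le4$, and $w$ vanishes before time $\tau-4h$. Let $\mathcal E(s)=\frac12\int\Xi(w_s^2+|\nabla w|^2)\,dx$. Then
$$\mathcal E'=\int\big[s(w_s^2+|\nabla w|^2)+2w_s\,x\cdot\nabla w\big]dx+\int\Xi w_s\Big(G+\frac{n-1}sw_s-\frac{M^2}{s^2}w\Big)dx .$$
The first integrand is at most $2s^{n-1}J^0$. Also $\Xi|w_sG|\le h^{-1}\Xi w_s^2+h\eta G^2$. Hence, for $1\le s\le4$,
$$\mathcal E'\lesssim h^{-1}\mathcal E+\int J^0dx+h\eta\int G^2dx .$$
Gronwall's inequality on an interval of length at most $4h$, together with (4.6), gives $\mathcal E(\tau)\lesssim h\eta\|G\|_2^2$. ∎

### 4.3 One source shell and one target shell

**Lemma 10.** Fix $C_1>1$, and let $0<\eta\le C_1$. Let $G$ be supported in $\Sigma_\eta$, with $\|G(s)\|_a\le\eta^{1/a}$ for all $s$. For $\tau\ge1$ and $d>0$, put $\mathcal A=\{x:d\le\tau-|x|\le C_1d\}$. Then
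$$(d\tau^{n-1})^{-1/r}\|\mathcal DG(\tau)\|_{L^r(\mathcal A)}\lesssim\eta\,d^{-1/p}\min(d,1/d)^\delta .$$

*Proof.* Note that $|\mathcal A|\lesssim d\tau^{n-1}$ and $\|G\|_{L^1(ds\,dx)}\lesssim\eta$.

**Case 1: $d\ge16$.** For $x\in\mathcal A$ and $(s,x')\in\Sigma_\eta$, we have $\tau-s-|x-x'|\ge3d/4$ and $\tau-s\ge7\tau/8$. So the argument of $\Phi$ in $E_{\tau,s}(x-x')$ is at least $d/16$. By (4.5), $|\mathcal DG(\tau,x)|\lesssim\eta\,d^{-1/p-\delta}$.

**Case 2: $d<16$ and $n\le3$.** Here $|G|\le1$, and it suffices to show $|\mathcal DG|\lesssim\eta$. The bounded part of $\Phi$ in (4.5) contributes $O(\eta)$. This settles $n=1$.

For $n=2,3$, the remaining part of $E_{\tau,s}$ is $(\tau/s)^\mu$ times the fundamental solution of $\Box$, which is a positive measure. Consider the Lipschitz function
$$\Theta=(\tau+|x|+1)^{-\mu}\min\{(y_0)_+,\eta\}.$$
In the sense of distributions,
$$\Box\Theta=\frac{2\mu}{|x|}(\tau+|x|+1)^{-\mu-1}\Big[(1+y_0)\mathbf 1_{0<y_0<\eta}+\mu\min\{(y_0)_+,\eta\}\Big].$$
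No mass appears on the axis $x=0$, because $n\ge2$. Thus $|G|\lesssim\Box\Theta$, and the remaining part contributes at most $C\tau^\mu\Theta\lesssim\eta$.

**Case 3: $d<16$ and $n\ge4$.** In this case all norms of $G$ are space-time norms.

*Decomposition.* For $h\in\{1,\frac12,\dots\}$, let $G_h$ be the restriction of $G$ to $\{h/2<1-s/\tau\le h\}$. If $h<1$ and $G_h\ne0$, then $\tau\le4$. So $G_h$ lives on a time interval of length $O(h)$, and $\|G_h\|_a\lesssim(h\eta)^{1/a}$.

Put $\vartheta=\sqrt{d(d+h)}$. Take a maximal $\vartheta$-separated set $\{\omega_\iota\}\subset S^{n-1}$. Split $G_h=\sum_\iota G_{h,\iota}$ according to the point $\omega_\iota$ nearest to $x/|x|$. Each piece is supported in a set of measure
$$V\lesssim h\eta\,\vartheta^{2\mu}\lesssim h\eta\,d^\mu .$$

Let $w=\mathcal DG_{h,\iota}(\tau)$. We claim that, within $\mathcal A$, the function $w$ is supported in
$$\mathcal A_\iota=\{x\in\mathcal A:\ |x/|x|-\omega_\iota|\le C\vartheta\}.$$
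This is trivial if $C_1d>\frac12$, since then $\vartheta\gtrsim1$. Otherwise, let $x\in\mathcal A$ and $(s,x')\in\operatorname{supp}G_h$ satisfy $|x-x'|\le\tau-s$. Then $0\le s-|x'|\le\tau-|x|\le\frac12$, so $|x||x'|\ge\tau/4$. Moreover,
$$|x||x'|\,\Big|\frac x{|x|}-\frac{x'}{|x'|}\Big|^2\le(\tau-s)^2-(|x|-|x'|)^2\le2(\tau-s)(\tau-|x|)\le2C_1\tau hd .$$
This proves the claim. The sets $\mathcal A_\iota$ have bounded overlap, and $|\mathcal A_\iota|\lesssim d\tau^{n-1}\vartheta^{2\mu}$.

*Estimate of one piece.* Put $W=d\tau^{n-1}h\eta$, and write
$$w=\psi_{d/2}*w+\sum_{\ell=d/2,\,d/4,\dots}w_\ell,\qquad w_\ell=(\psi_{\ell/2}-\psi_\ell)*w .$$
On the support of $G_h$ we have $\tau/(\ell+\tau-s)\lesssim1/(\ell+h)$. So Lemma 8 gives
$$\|\psi_\ell*w\|_\infty\lesssim(\ell(\ell+h))^{-\mu}\|G_{h,\iota}\|_1.\tag{4.7}$$
By (4.7), Hölder's inequality and $\vartheta^2\ge dh$,
$$\|\psi_{d/2}*w\|_{L^r(\mathcal A_\iota)}\lesssim(|\mathcal A_\iota|V)^{1/r}\vartheta^{-2\mu}\|G_{h,\iota}\|_{r'}\lesssim W^{1/r}(dh)^{-\mu\theta}\|G_{h,\iota}\|_{r'} .$$

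The function $\psi_{\ell/2}-\psi_\ell$ has mean zero and is supported in a ball of radius $\ell\le d/2$. By Lemma 9,
$$\|w_\ell\|_{L^2(\mathcal A)}\lesssim\ell\,\|\nabla w\|_{L^2(y_0\ge d/2)}\lesssim(\ell/d)\,W^{1/2}\|G_{h,\iota}\|_2 .$$
By (4.7), $\|w_\ell\|_\infty\lesssim(\ell h)^{-\mu}\|G_{h,\iota}\|_1$. Both bounds hold for every source with the same support restrictions. The Riesz–Thorin theorem therefore gives
$$\|w_\ell\|_{L^r(\mathcal A)}\lesssim(\ell/d)^{2/r-\mu\theta}\,W^{1/r}(dh)^{-\mu\theta}\|G_{h,\iota}\|_{r'} .$$
This is summable in $\ell$ by (4.2). Applying Hölder's inequality to $G_{h,\iota}$, we get
$$\|w\|_{L^r(\mathcal A)}\lesssim W^{1/r}(dh)^{-\mu\theta}(h\eta d^\mu)^{1/r'-1/a}\|G_{h,\iota}\|_a .$$

*Summation.* By the bounded overlap and $a\le r$, the same bound holds with $G_h$ in place of $G_{h,\iota}$. Inserting $\|G_h\|_a\lesssim(h\eta)^{1/a}$ gives
$$(d\tau^{n-1})^{-1/r}\|\mathcal DG_h(\tau)\|_{L^r(\mathcal A)}\lesssim\eta\,h^{1-\mu\theta}\,d^{-\mu(1/a-1/r)} .$$
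Sum over $h$ using (4.2), and apply (4.1). ∎

### 4.4 The global estimate

Recall that $y=\tau+R-|x|\ge1$ on $\Omega$. For functions supported in $\Omega$ and integers $j,k\ge0$, define
$$[w]_{r,j}(\tau)=(2^j\tau^{n-1})^{-1/r}\|w(\tau)\|_{L^r(2^j\le y<2^{j+1})},\qquad\|w\|_X=\Big(\sum_j2^j\sup_\tau[w]_{r,j}(\tau)^p\Big)^{1/p},$$
$$G_k^*=2^{k(1+1/p)}\sum_{i\ge0}2^i\sup_{2^k\le s<2^{k+1}}[G]_{a,i}(s).$$

**Proposition 11.** If $G$ is supported in $\Omega$, then $\|\mathcal DG\|_X\lesssim\|(G_k^*)\|_{\ell^p}$.

*Proof.* The set $\Omega$ is covered by the cones $\{\tau-|x-x_0|\ge\frac12\}$, where $x_0$ runs over a finite $\frac12$-net of $\{|x|\le R\}$. So we may assume that $G$, and hence $\mathcal DG$, is supported in the intersection of $\Omega$ with one such cone. On that intersection,
$$\tau-|x-x_0|\le y\le(1+4R)(\tau-|x-x_0|).$$

Let $G_{k,i}$ be the restriction of $G$ to $\{2^k\le s<2^{k+1},\ 2^i\le y<2^{i+1}\}$. It vanishes unless $2^i\le2^{k+1}+R$. Translate $x_0$ to the origin and dilate by $2^{-k}$. Lemma 10 then applies with
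$$\eta=2^{i+1-k},\qquad d=\frac{2^{j-k}}{1+4R},\qquad C_1=4+8R .$$
The normalised norms are invariant under dilation, while $\mathcal D$ acquires a factor $2^{2k}$. Therefore
$$\sup_\tau[\mathcal DG_{k,i}]_{r,j}\lesssim2^{k+i}\,2^{(k-j)/p}\,2^{-\delta|j-k|}\sup_{2^k\le s<2^{k+1}}[G]_{a,i}(s).$$
Summing over $i$ and $k$ gives
$$2^{j/p}\sup_\tau[\mathcal DG]_{r,j}\lesssim\sum_k2^{-\delta|j-k|}G_k^* .$$
Young's inequality completes the proof. ∎

## 5. Proofs of Theorem 2 and Corollary 4

**The linear solution.** Let $u_{\rm lin}$ solve $\mathcal Lu_{\rm lin}=0$ with the given data at $\tau=1$. On bounded time intervals, $u_{\rm lin}$ and $\partial_\tau u_{\rm lin}$ are $O(\varepsilon)$ in $L^r$. For $n\ge4$, this follows from the energy estimate in $H^2\times H^1$ and the embedding $H^1\subset L^r$. For $n\le3$, free waves with $C^2\times C^1$ data are $C^1$, and iterating Duhamel's formula in $C^1$ handles the potential $(\frac14-\nu^2)\tau^{-2}$.

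Choose a smooth $\chi(\tau)$ that vanishes near $\tau=1$ and equals $1$ for $\tau\ge2$. Then
$$u_{\rm lin}=(1-\chi)u_{\rm lin}+\mathcal D\big([\mathcal L,\chi]u_{\rm lin}\big).$$
Proposition 11 gives $\|u_{\rm lin}\|_X\le C_0\varepsilon$.

**Existence.** Let $0<T\le\infty$. We work on $1\le\tau<e^T$ and extend $G[u]$ by zero. The $j$-th shell has volume $O(2^j\tau^{n-1})$, so Hölder's inequality gives $Y\lesssim\|u\|_X$. Also $[\,|u|^p]_{a,i}=[u]_{r,i}^p$. Therefore
$$G[u]_k^*\lesssim g(k\log2)\,\mathbf 1_{k\log2<T}\,\|u\|_X^q .$$
By (H2) and Proposition 11, the map $\mathcal Tu=u_{\rm lin}+\mathcal DG[u]$ satisfies
$$\|\mathcal Tu\|_X\le C_0\varepsilon+C\,(1+I(T))^{1/p}\|u\|_X^q .$$

Let $\mathcal B$ be the set of $u\in C([1,e^T);L^p)$ that are supported in $\Omega$ and satisfy $\|u\|_X\le2C_0\varepsilon$. It is convex. By Fatou's lemma, it is closed under locally uniform convergence. Suppose that
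$$1+I(T)\le c_1\varepsilon^{-p(q-1)},\tag{5.1}$$
with $c_1$ small. Then $\|\mathcal Tu\|_X\le2C_0\varepsilon$ for all $u\in\mathcal B$.

On each compact time interval, $\mathcal T\mathcal B$ is relatively compact in $CL^2$, by (4.3) and the theorems of Rellich and Arzelà–Ascoli. It is also bounded in $L^\infty L^r$, with $r>p$ and fixed compact support. Hence it is relatively compact in $CL^p$, and $\mathcal T\mathcal B\subset\mathcal B$.

If $u_k\to u$ in $\mathcal B$, then $G[u_k]\to G[u]$ in $L^\infty_{\rm loc}L^1$. So $\mathcal Tu_k\to\mathcal Tu$ in distributions, and by compactness also in $\mathcal B$.

The Schauder–Tychonoff theorem now gives a fixed point, which is a solution in the required class. If $g\in L^p$, then (5.1) holds with $T=\infty$ for small $\varepsilon$. This proves part 1. If $g\notin L^p$, taking equality in (5.1) gives the lower bound in part 2.

**Upper bound and uniqueness.** Fix $\tau_1>1$. There is $\sigma\in[0,1)$ such that
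$$\|E_{\tau,s}*\phi\|_r\le C(\tau_1)(\tau-s)^{-\sigma}\|\phi\|_a\tag{5.2}$$
for $1\le s<\tau\le\tau_1$ and $\phi$ supported in $\{|x|\le R+\tau_1\}$. For $n\le3$ this holds with $\sigma=0$, since $E_{\tau,s}$ is a measure of bounded mass.

For $n\ge4$, decompose using $\psi_1$ and $\psi_{\ell/2}-\psi_\ell$, with $\ell=1,\frac12,\dots$. The piece at scale $\ell$ has $L^2\to L^2$ norm $O(\ell)$ by the energy inequality. It has $L^1\to L^\infty$ norm $O((\ell(\tau-s))^{-\mu})$ by Lemma 8 and scaling. Interpolation and (4.2) give (5.2) with $\sigma=\mu\theta$.

By uniqueness for the linear problem, every weak solution in $L^\infty_{\rm loc}L^r$ satisfies $u=\mathcal Tu$. Hence, for $\tau\le\tau_1$ in its interval of existence,
$$\|u(\tau)\|_r\le C(\tau_1)\Big(\varepsilon+\int_1^\tau(\tau-s)^{-\sigma}\|u(s)\|_r^q\,ds\Big).$$
The right side is continuous in $\tau$. A continuity argument gives $\|u(\tau)\|_r\le2C(\tau_1)\varepsilon$ for small $\varepsilon$. Thus (3.7) holds for all solutions in this class, and Proposition 7 gives the upper bound in part 2.

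If $\beta=0$ or $\beta p\ge1$, then $u\mapsto G[u]$ is Lipschitz from $L^r$ to $L^a$ on bounded sets of functions with fixed compact support. Uniqueness follows from (5.2) and the singular Gronwall inequality. This proves Theorem 2. ∎

**Proof of Corollary 4.** Pose the data at $\tau=1$ and set $v(t,x)=w(e^t,x)$. Then
$$v_{tt}-e^{2t}\Delta v-v_t=e^{2t}|v|^p .$$
This is (1.1) with $c=H=1$, $b=-1$, $m=\beta=0$ and $\nu=\frac12$. At the Strauss exponent,
$$\varrho_c=\tfrac{n-1}2(p-1)+1-\tfrac1p=2,$$
so $g\equiv1$. Conditions (H1) and (H3) hold because $\frac2{n-1}<p<\frac{n+3}{n-1}$ and $p(p-1)=\frac{2(p+1)}{n-1}$. Apply Theorem 2. ∎
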